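\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{lmodern,microtype,amssymb,mathtools,amsthm}
\usepackage{enumitem,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\DM}{\mathrm{DM}}
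\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\colim}{colim}
\title{Voevodsky's motives and \'etale chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
For a smooth \(S\)-scheme \(X\), let \(\Z_\et(X)\) be the \'etale
sheafification of the free abelian presheaf on \(X\). Its sections,
which we call \'etale chains, form an additive category of
correspondences whose definition involves no algebraic cycles. We
prove that the Nisnevich motives built from this category are
Voevodsky's motives over every noetherian base of finite dimension,
once the residue characteristics are inverted. Over excellent
\(\Q\)-schemes this already holds for effective motives. With
integral coefficients the new category has six operations over every
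such base, and in characteristic \(p\) its \(p\)-localization is the
whole \(p\)-local stable motivic homotopy category. The main
geometric input is a Dold--Thom theorem comparing \'etale chains with
relative cycles.
\end{abstract}
\maketitle
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

In topology, integral homology is obtained from the free abelian
group on the points of a space. In motivic homotopy theory the free
abelian presheaf \(\Z[X]\) gives a different theory. Voevodsky
replaced it by the sheaf \(\Z_\tr(X)\) of finite correspondences,
which over a general base rests on the theory of relative cycles.
We show that it suffices to sheafify \(\Z[X]\) for the \'etale
topology. This topology enters only in the definition of the
correspondences. All categories of motives below are formed with
Nisnevich descent.

\subsection{Motives built from \'etale chains}

Let \(S\) be a noetherian scheme of finite Krull dimension and \(R\)
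a commutative ring. For \(X\in\Sm_S\), let \(\Z_\et(X)\) be the
\'etale sheaf associated with \(U\mapsto\Z[\Hom_S(U,X)]\). An
\emph{\'etale chain} from \(U\) to \(X\) is an element of
\[
 \Cor^\ch_S(U,X)=\Z_\et(X)(U)=\Hom(\Z_\et(U),\Z_\et(X)).
\]
Thus a chain is, \'etale locally on \(U\), a formal sum of morphisms
to \(X\), and \(\Cor^\ch_S\) is a full subcategory of abelian
\'etale sheaves. If \(q:U'\to U\) is finite \'etale, the sum of its
local sections is a chain \(q^t\) with \(q\circ q^t=\deg q\).
Nisnevich locally, every chain is a linear combination of chains
\(g\circ q^t\) with \(g\) a morphism.

Apply Voevodsky's construction to \(\Cor^\ch_S\). That is, take the
derived category of additive presheaves of \(R\)-modules, impose
Nisnevich descent and \(\A^1\)-invariance to obtain
\(\DM^{\ch,\eff}(S,R)\), and invert the Tate object to obtain
\(\DM^\ch(S,R)\). The unit of the latter represents a commutative
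motivic ring spectrum \(H^\ch R_S\). A chain determines a finite
correspondence, so there is a functor \(\gamma\) to Voevodsky's
category \(\DM(S,R)\) and a map from \(H^\ch R_S\) to his motivic
Eilenberg--MacLane spectrum \(HR_S\).

\begin{theorem}\label{thm:main}
Suppose that every positive residue characteristic of \(S\) is
invertible in \(R\). Then
\[
 \gamma:\DM^\ch(S,R)\longrightarrow\DM(S,R)
\]
is a symmetric monoidal equivalence, and \(H^\ch R_S\to HR_S\) is an
equivalence of commutative algebras.
\end{theorem}

In other words, transfers along finite \'etale maps, subject to the
degree relation, generate the transfers along all finite relative
cycles, together with their higher coherences. Chains make sense
over any scheme, so they also present the category of
\(\A^1\)-invariant motives proposed by Bachmann--Elmanto--Morrow
\cite{BEM} beyond the noetherian case. Write
\(s_0(\one_S)\otimes_\Z R\) for the zeroth slice of the sphere with
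derived \(R\)-coefficients.

\begin{corollary}\label{cor:qcqs}
Let \(S\) be any quasicompact quasiseparated scheme whose positive
residue characteristics are invertible in \(R\). Then
\[
 \DM^\ch(S,R)\simeq\Mod_{s_0(\one_S)\otimes_\Z R}(\SH(S)).
\]
\end{corollary}

At the characteristic, the same chains compute a different theory.

\begin{theorem}\label{thm:at-p}
If \(S\) is an \(\Fp\)-scheme, the canonical functor
\[
 \SH(S)_{(p)}\longrightarrow\DM^\ch(S,\Z_{(p)})
\]
is an equivalence.
\end{theorem}

So \(p\)-local motivic spectra in characteristic \(p\) are modelled
by spectra of complexes of sheaves on an ordinary additive category.
The two theorems determine the fibre of \(H^\ch\Z_S\) at every point
of every base. Localized at a prime \(\ell\), it is motivic cohomology
if \(\ell\) is invertible at the point, and the sphere otherwise.
Over \(\Fp\) the spectrum \(H\Z_{(p)}\) is not the \(p\)-local
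sphere, as its mod \(p\) homology shows \cite{BHop}. Hence
Theorem~\ref{thm:main} is false without its hypothesis.

\subsection{The Dold--Thom theorem and base change}

The proof rests on two statements about the sheaves \(\Z_\et(X)\),
viewed as objects of the category \(\DA^\eff(S,\Z)\) of effective
motives without transfers.

\begin{theorem}[Dold--Thom theorem for \'etale chains]\label{thm:DT}
Let \(X\in\Sm_S\), and consider the canonical map
\(\Z_\et(X)\to\Z_\tr(X)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(S\) is an excellent \(\Q\)-scheme, this map is an
equivalence in \(\DA^\eff(S,\Z)\). Consequently
\(\DM^{\ch,\eff}(S,R)\simeq\DM^\eff(S,R)\) for every \(R\).
\item If \(S=\Spec\Fp\), it becomes an equivalence in
\(\DA(S,\Z[1/p])\).
\end{enumerate}
\end{theorem}

This equivalence is not visible on Suslin complexes. Over an
algebraically closed field \(k\) of characteristic zero, the presheaf
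\(\Z_\et(\mathbb G_m)\) is already homotopy invariant, because finite
\'etale covers of \(U\times\A^1\) and the units on them come from
\(U\). Its value on \(k\) is \(\Z[k^\times]\), whereas the Suslin
homology of \(\mathbb G_m\) is \(\Z\oplus k^\times\). The missing
relations come from Nisnevich excision.

\begin{theorem}[Base change for \'etale chains]\label{thm:bc}
For every morphism \(f:S'\to S\) and every \(X\in\Sm_S\), the map
\(f^*\Z_\et(X)\to\Z_\et(X_{S'})\) is an equivalence in
\(\DA^\eff(S',\Z)\). For every ring \(R\), the spectra \(H^\ch R\)
are stable under pullback, the categories \(\DM^{\ch,\eff}(-,R)\) and
\(\DM^\ch(-,R)\) have the localization property, and
\[
 \DM^\ch(S,R)\simeq\Mod_{H^\ch R_S}(\SH(S)).
\]
In particular \(\DM^\ch(-,R)\) has the six operations.
\end{theorem}

No prime is inverted in Theorem~\ref{thm:bc}. Together with
Theorem~\ref{thm:DT}, it shows that Voevodsky's effective categories
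\(\DM^\eff(-,\Z)\) have the localization property on excellent
\(\Q\)-schemes.

We do not obtain an effective comparison outside characteristic zero.
Nor do these results decide Voevodsky's base change conjecture for
\(H\Z\) \cite[Conjecture~17]{VOpen} at the residue characteristics.

\subsection{Relation to previous work}

In relative dimension zero the comparison is classical. Artin motives
over a field are complexes of permutation modules for the Galois
group \cite[Section~3.4]{VTri}, \cite{BG}, and Fuhrmann treats smooth
Artin motives over a base \cite{Fu}. Theorem~\ref{thm:main} extends
this description to all dimensions, with the sheaves \(\Z_\et(X)\) in
the role of permutation modules.

For motives with \'etale descent, Ayoub \cite[Appendix~B]{AyEt} and
Cisinski--D\'eglise \cite{CDEt} showed, under hypotheses on the base,
that transfers can be omitted. Their results describe \'etale motivic
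cohomology, which differs from motivic cohomology unless the
coefficients are rational. In the Nisnevich setting, Hoyois realized
motivic cohomology as the constant sheaf \(\Z\) with framed transfers
\cite{HoFr}. These transfers run over finite syntomic maps. Only
finite \'etale maps occur here.

Bachmann proved that adjoining finite \'etale transfers, without the
degree relation, does not change \(\SH\) \cite{BaMackey}. He also
proved that \(p\)-local motivic spectra in characteristic \(p\) are
\(\Z\)-linear \cite{BaLin}. Theorem~\ref{thm:at-p} refines the second
result. Its proof uses the first, as well as his idea that \'etale
classifying spaces of finite groups are \(p\)-locally trivial in
characteristic \(p\). Bachmann--Hopkins recently gave a cycle-free
model for motivic cohomology at the characteristic, using
multiplicative as well as additive \'etale transfers \cite{BHop}.
Theorem~\ref{thm:main} concerns the complementary primes.

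Our starting point is the work of Zhang \cite{Zh}. Under the hypothesis
of Theorem~\ref{thm:main}, it shows that \(HR\) is stable under pullback
and that \(\DM(S,R)\) consists of modules over the zeroth slice. We use
this to pass from prime fields to general bases in
Theorem~\ref{thm:main}. It is not used for
Theorems~\ref{thm:at-p}--\ref{thm:bc}. We also borrow methods from
that paper: the induction on stabilizers by linear interpolation, the
retraction defined by an elementary symmetric polynomial, and the
passage from symmetric powers to cycles. The study of \(H\Z\) through
symmetric powers goes back to Suslin and Voevodsky \cite{SVSing,VEM}.

\subsection{Proof of the Dold--Thom theorem}

Effective chains of degree \(n\) on \(X\) form the quotient of \(X^n\)
by \(\Sigma_n\) in \'etale sheaves. Effective cycles are described by
the geometric quotient \(\Sym^nX\). Section~\ref{sec:quotients} shows
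that the two quotients have the same suspension spectrum. Their
difference satisfies excision and homotopy invariance, and it vanishes
where the stabilizer is constant. It remains to contract an \'etale
neighbourhood of the deepest stratum onto that stratum. In
characteristic \(p\) such a contraction exists after perfection.

Section~\ref{sec:cycles} passes to group completions. This proves
Theorem~\ref{thm:DT} over seminormal \(\Q\)-schemes, and over \(\Fp\)
because Frobenius is stably invertible away from \(p\).
Section~\ref{sec:bc} deduces base change for chains from the gluing
theorem of Morel--Voevodsky, and uses it to remove seminormality.
The last two sections prove Theorems~\ref{thm:main} and~\ref{thm:at-p}.

\subsection{Conventions}

Except in Corollary~\ref{cor:qcqs}, base schemes are noetherian of
finite Krull dimension. Objects of \(\Sm_S\) are smooth, separated
and of finite presentation. Categories of motives are stable
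\(\infty\)-categories, and finite correspondences are those of
\cite{SVRel} and \cite[Part~3]{CD}. We write \(\SH^{S^1}(S)\) for the
motivic localization of presheaves of spectra on \(\Sm_S\). The
categories \(\DA^\eff(S,R)\) and \(\DA(S,R)\) consist of modules over
the ordinary ring \(R\) in \(\SH^{S^1}(S)\) and \(\SH(S)\). Thus a map
of complexes of presheaves is a motivic equivalence exactly when its
underlying map of presheaves of spectra is one. The reduced motive of
\((\mathbb G_m,1)\), in any of these categories, is denoted by \(\G\).

\section{\'Etale chains and their motives}\label{sec:chains}

\subsection{Stalks and correspondences}

A \emph{point} of \(\Sm_S\) will mean the henselization \(T\) of a
smooth \(S\)-scheme at one of its points. Presheaves are evaluated on
such schemes by taking colimits. A map which is an equivalence at
every point is called a \emph{local equivalence}, and it is a motivic
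equivalence. We write \(\widetilde T\) for a strict henselization of
\(T\), and \(\pi\) for the Galois group of \(\widetilde T\) over \(T\).

For any presheaf of sets \(A\), let \(\Z_\et(A)\) be the \'etale
sheafification of \(\Z[A]\). The sections of an \'etale sheaf over a
henselian local scheme are the invariants of its stalk, so
\begin{equation}\label{eq:stalk}
 \Z_\et(A)(T)=\Z[A(\widetilde T)]^\pi .
\end{equation}
We use Hensel's lemma in the following form. Let \(V\to X\) be
\'etale and an isomorphism over a closed subscheme \(Z\subset X\).
For every henselian local scheme \(T'\), the map
\begin{equation}\label{eq:hensel}
 V(T')\smallsetminus(V-Z)(T')\longrightarrow
 X(T')\smallsetminus(X-Z)(T')
\end{equation}
is bijective.

The category \(\Cor^\ch_S\) is additive. It is symmetric monoidal
under the product of \(S\)-schemes, and it is functorial in \(S\) by
base change. If \(S'\to S\) is smooth and \(U\in\Sm_{S'}\), then
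\(\Cor^\ch_S(U,X)=\Cor^\ch_{S'}(U,X_{S'})\). Hence smooth pullback has
a left adjoint, satisfying base change and the projection formula.
These structures pass to \(\DM^{\ch,\eff}\) and \(\DM^\ch\).

The presheaf \(\Z_\tr(X)\) is an \'etale sheaf
\cite[Section~10.2]{CD}. The graph map \(\Z[X]\to\Z_\tr(X)\) therefore
extends uniquely to \(\Z_\et(X)\). These extensions respect
composition, products and base change, because they do so for graphs
and the question is \'etale local. They define
\(\gamma:\Cor^\ch_S\to\Cor_S\) and the induced symmetric monoidal
functors on motives.

\subsection{Forgetting transfers}

For either kind of correspondence, write \(F\) for the functor from
\(\DA^\eff(S,R)\) or \(\DA(S,R)\) which adds transfers. Write
\(u^\eff\) and \(u\) for its right adjoints, and \(M(X)\) for the
motive of \(X\). The spectra \(H^\ch R_S\) and \(HR_S\) are the two
algebras \(u(\one)\).

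\begin{lemma}\label{lem:forget}
The functors \(u^\eff\) and \(u\) are conservative and preserve
colimits. The object \(u^\eff M(X)\) is represented by
\(\Z_\et(X)\otimes R\) in the case of chains, and by
\(\Z_\tr(X)\otimes R\) in the case of cycles. For an effective motive
\(N\), there is a natural equivalence
\begin{equation}\label{eq:tower}
 u\Sigma^\infty N\simeq\colim_n\
 \G^{-n}\otimes\Sigma^\infty u^\eff(N\otimes\G^{n}).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because \(F\) takes a family of compact
generators to a family of compact generators.

Restriction of presheaves to \(\Sm_S\) preserves colimits and local
objects. For the second assertion, it is therefore enough to see that
it takes the generating motivic equivalences to motivic equivalences.
For cycles this is in \cite[Sections~10.3 and~11.1]{CD}. For chains,
consider a Nisnevich square with \'etale side \(V\to X\) and open side
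\(X-Z\). By \eqref{eq:stalk}, the map \(\Z_\et(X-Z)\to\Z_\et(X)\) is
injective at \(T\), with cokernel
\(\Z[X(\widetilde T)\smallsetminus(X-Z)(\widetilde T)]^\pi\).
By \eqref{eq:hensel} this equals the corresponding cokernel for \(V\).
Moreover, scaling the affine coordinate makes
\(\Z_\et(X\times\A^1)\to\Z_\et(X)\) an \(\A^1\)-homotopy equivalence.

The cyclic permutation of \(\G^3\) is homotopic to the identity, so the
stable categories consist of \(\G\)-spectra. Since \(\G\) is compact,
the spectrum associated with a prespectrum \((N_n)\) has terms
\(\colim_k\Omega_\G^kN_{n+k}\). The functor \(u^\eff\) commutes with
\(\Omega_\G\) by adjunction, and with colimits. Hence
\(u\Sigma^\infty N\) is associated with the prespectrum
\((u^\eff(N\otimes\G^n))_n\), which is \eqref{eq:tower}.
\end{proof}

\subsection{Chains on a presheaf}

Say that a presheaf of sets \(A\) has \emph{Galois descent} if
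\(A(T)\to A(\widetilde T)^\pi\) is bijective for every point \(T\).
Coproducts of representable presheaves have this property.

\begin{lemma}\label{lem:derived}
Let \(A\to A'\) be a map of presheaves of sets with Galois descent.
If \(\Z[A]\to\Z[A']\) is a motivic equivalence, then so is
\(\Z_\et(A)\to\Z_\et(A')\).
\end{lemma}

\begin{proof}
It suffices to identify \(\Z_\et(A)\) naturally with
\(u^\eff F(\Z[A])\), formed using chains. Take a functorial
simplicial resolution \(A_\bullet\to A\) by coproducts of
representables, which is a weak equivalence on every scheme. By
Lemma~\ref{lem:forget} and \eqref{eq:stalk}, the complex
\(\Z_\et(A_\bullet)\) represents \(u^\eff F(\Z[A])\). We show that its
augmentation to \(\Z_\et(A)\) is a local equivalence.

Fix a point \(T\), and let \(\mathcal O\) be the category of finite
transitive \(\pi\)-sets. For a discrete \(\pi\)-set \(B\), the functor
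\(\pi/H\mapsto\Z[B^H]\) is a free contravariant \(\mathcal O\)-module,
with one generator for each orbit. Its tensor product over
\(\mathcal O\) with the covariant module \(\pi/H\mapsto\Z[\pi/H]^\pi\)
is \(\Z[B]^\pi\).

For \(H\subset\pi\) open, \(\widetilde T/H\) is again a point. By
Galois descent, the map \(A_\bullet(\widetilde T)^H\to
A(\widetilde T)^H\) is the value of the resolution at this point, so
it is a weak equivalence. We thus have a quasi-isomorphism between
nonnegatively graded complexes of free \(\mathcal O\)-modules. It is a
homotopy equivalence and remains one after taking the tensor product.
Now apply \eqref{eq:stalk}.
\end{proof}

\section{Sheaf quotients and geometric quotients}\label{sec:quotients}

We treat two cases together.
\begin{itemize}
\item[\((0)\)] \(S\) is an affine \(\Q\)-scheme, and \(Y^\natural=Y\)
for every \(S\)-scheme \(Y\).
\item[\((p)\)] \(S=\Spec\Fp\), and \(Y^\natural\) is the perfection
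of \(Y\).
\end{itemize}
For an \(S\)-scheme \(Y\), let \(h_Y\) be the \'etale sheaf
\(U\mapsto\Hom_S(U^\natural,Y)\) on \(\Sm_S\). Put
\(I=(\A^1_S)^\natural\). Multiplication by scalars shows that \(h_I\)
is \(\A^1\)-contractible.

Fix integers \(r,n\geq0\) and put \(\Gamma=\Sigma_n\). Let \(\Gamma\)
act on \(L_m=(I^r)^n\times I^m\) by permuting the \(n\) blocks. A
\emph{model} is a \(\Gamma\)-scheme \(Y\) which admits an equivariant,
separated, quasicompact \'etale map \(\varphi:Y\to L_m\) for some
\(m\). Models are quasi-affine, so their geometric quotients exist. In
case \((p)\), a model and its quotient are the perfections of a
\(\Gamma\)-scheme of finite type and of its quotient, by topological
invariance of the \'etale site.

\subsection{The quotient defect}

For a presheaf of \(\Gamma\)-sets \(A\), let \(A/_{\et}\Gamma\) be the
\'etale sheafification of its presheaf of orbits. Let \(Y\) be a model
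or a union of fixed loci in a model, stable under \(\Gamma\). Define
\[
 C(Y)=\operatorname{cofib}\bigl(\Sigma^\infty_+(h_Y/_{\et}\Gamma)
 \longrightarrow\Sigma^\infty_+h_{Y/\Gamma}\bigr)
 \qquad\text{in }\SH^{S^1}(S).
\]
This is functorial for all equivariant maps. Call a map a
\emph{\(C\)-equivalence} if \(C\) inverts it. A \emph{neighbourhood} of
an invariant closed subscheme \(Z\subset Y\) is an equivariant,
separated, quasicompact \'etale map \(V\to Y\) which is an isomorphism
over \(Z\).

We use the following fact more than once. If \(\psi:V\to Y\) is
equivariant, separated and \'etale, and \(H\subset\Gamma\), then
\begin{equation}\label{eq:clopen}
 V^H\text{ is open and closed in }\psi^{-1}(Y^H).
\end{equation}
Indeed, \(H\) acts on \(\psi^{-1}(Y^H)\) over \(Y^H\), and the
diagonal of a separated \'etale map is open and closed.

\begin{lemma}\label{lem:defect}
Let \(Y\) be a model.
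\begin{enumerate}[label=\textup{(\roman*)}]
\item The projection \(Y\times I\to Y\) is a \(C\)-equivalence.
\item If \(V\to Y\) is a neighbourhood of \(Z\), then
\(C(V)/C(V-Z)\to C(Y)/C(Y-Z)\) is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing \(Y\) by \(Y\times I\) multiplies both quotients by \(h_I\).
This proves (i).

For (ii), the locus \(V^\circ\subset V\) on which inertia groups are
preserved is open by \eqref{eq:clopen}, and it contains \(Z\). Both
\(V^\circ\to V\) and \(V^\circ\to Y\) are neighbourhoods. We may
therefore assume that \(V\to Y\) preserves inertia groups. Then
\(V/\Gamma\to Y/\Gamma\) is \'etale, and its pullback to \(Y\) is \(V\)
\cite{RyQuot}. It is an isomorphism over the reduced image of \(Z\),
since it is \'etale and its geometric fibres there are single points.
Thus the geometric quotients form a Nisnevich square, and
\eqref{eq:hensel} for \(T'=T^\natural\) gives excision for
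\(h_{Y/\Gamma}\).

The value of \(h_Y/_{\et}\Gamma\) at \(T\) is
\((Y(\widetilde T^\natural)/\Gamma)^\pi\). For
\(T'=\widetilde T^\natural\), the bijection \eqref{eq:hensel} is
equivariant for \(\Gamma\times\pi\). This gives excision for the sheaf
quotients.
\end{proof}

\subsection{Retractions onto fixed loci}

\begin{lemma}\label{lem:retraction}
There are retractions \(\rho_H:L_m\to L_m^H\), for \(H\subset\Gamma\),
such that \(g\circ\rho_H=\rho_{gHg^{-1}}\circ g\) for all
\(g\in\Gamma\).
\end{lemma}

\begin{proof}
For each \(d\geq1\) we give a symmetric function
\(\mu_d:I^d\to I\) with \(\mu_d(x,\dots,x)=x\). In case \((0)\), take
the arithmetic mean. In case \((p)\), write \(d=ad'\) with \(a\) a
power of \(p\) and \(p\nmid d'\). The identity
\((1+t)^d=(1+t^a)^{d'}\) gives \(\binom da=d'\) in \(\Fp\). If \(e_a\)
is the elementary symmetric polynomial of degree \(a\), we may
therefore take \(\mu_d=(e_a/d')^{1/a}\), which is a function on the
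perfection.

Now \(L_m^H\) is the locus where the blocks in each \(H\)-orbit agree.
Let \(\rho_H\) replace the blocks in an orbit of size \(d\) by their
coordinatewise image under \(\mu_d\), and leave the last \(m\)
coordinates unchanged.
\end{proof}

\subsection{Induction on inertia}

\begin{proposition}\label{prop:quotient}
For every model \(Y\), we have \(C(Y)=0\).
\end{proposition}

\begin{proof}
The empty model has zero defect. Let \(e\) be the largest order of an
inertia group on \(Y\), and assume the assertion for all models whose
inertia groups have order less than \(e\). The fixed loci \(Y^H\) with
\(|H|=e\) are closed and pairwise disjoint. Let \(Z\) be their union.
By Lemma~\ref{lem:defect}(ii) and the induction hypothesis,
\begin{equation}\label{eq:germ}
 \parbox{0.8\textwidth}{every neighbourhood of \(Z\) in \(Y\), and
 every neighbourhood of \(Z\times I\) in \(Y\times I\), is a
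 \(C\)-equivalence.}
\end{equation}
The group \(N_\Gamma(H)/H\) acts freely on \(Y^H\). Hence
\(Z\to Z/\Gamma\) is finite \'etale, and \(\Gamma\) is transitive on
its geometric fibres. It follows that
\(h_Z/_{\et}\Gamma=h_{Z/\Gamma}\), so \(C(Z)=0\). We shall construct a
\(C\)-equivalence with target \(Y\) which factors through \(Z\).

Let \(Y'\) be the disjoint union of copies of \(Y\) indexed by the
subgroups of order \(e\), with action \(g(H,y)=(gHg^{-1},gy)\).
Choose \(\varphi:Y\to L_m\) as in the definition of a model, and
consider the equivariant map
\[
 Y'\times I\longrightarrow L_m,\qquad
 (H,y,\lambda)\longmapsto
 (1-\lambda)\varphi(y)+\lambda\rho_H(\varphi(y)).
\]
Let \(W'=(Y'\times I)\times_{L_m}Y\). It has two equivariant maps
\[
 a:W'\to Y\times I,\quad a(H,y,\lambda,y')=(y,\lambda),
 \qquad
 b:W'\to Y,\quad b(H,y,\lambda,y')=y'.
\]
The map \(a\) is separated, quasicompact and \'etale. Over
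\(Z\times I\) it has the equivariant section
\(\sigma(z,\lambda)=(H,z,\lambda,z)\), where \(z\in Y^H\). The image of
\(\sigma\) is open and closed in \(a^{-1}(Z\times I)\). Remove the rest
of \(a^{-1}(Z\times I)\) from \(W'\). What remains is a neighbourhood
\(W\) of \(Z\times I\).

Its fibres \(W_0\) and \(W_1\) at \(\lambda=0\) and \(\lambda=1\) are
neighbourhoods of \(Z\) in \(Y\). We shrink both. Let
\(V_0\subset W_0\) be the locus where \(y=y'\). It is open, because
\(\varphi(y)=\varphi(y')\) on \(W_0\) and \(\varphi\) is \'etale. Let
\(V_1\subset W_1\) be the locus where \(y'\in Y^H\). It is open by
\eqref{eq:clopen}, because \(\varphi(y')\in L_m^H\) on \(W_1\). Each
\(V_i\) is invariant and contains \(\sigma(Z\times\{i\})\), so it is
still a neighbourhood of \(Z\).

By \eqref{eq:germ} and Lemma~\ref{lem:defect}(i), the maps from \(W\),
\(V_0\) and \(V_1\) to \(Y\) given by the coordinate \(y\) are
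\(C\)-equivalences. Hence so are the inclusions \(V_0\to W\) and
\(V_1\to W\). On \(V_0\), the map \(b\) agrees with \(y\). Therefore
\(b:W\to Y\) is a \(C\)-equivalence, and so is its restriction to
\(V_1\). This restriction factors through \(Z\). Thus \(C(Y)\) is a
retract of \(C(Z)=0\).
\end{proof}

\section{From symmetric powers to relative cycles}\label{sec:cycles}

\subsection{Group completion}

For an \(E_\infty\)-monoid \(N\), write \(N^\gp\) for the connective
spectrum obtained by group completion. If \(N\) is an ordinary
commutative monoid, this is the Eilenberg--MacLane spectrum of its
Grothendieck group \cite{Qu}.

\begin{lemma}\label{lem:gp}
Let \(L\) be the canonical functor from presheaves of spectra on
\(\Sm_S\) to \(\SH^{S^1}(S)\) or to \(\SH(S)_{(p)}\). Let \(N\to N'\)
be a map of presheaves of \(E_\infty\)-monoids. If \(L\) inverts
\(\Sigma^\infty_+N\to\Sigma^\infty_+N'\), then it inverts
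\(N^\gp\to N'^{\gp}\).
\end{lemma}

\begin{proof}
The functor \(L\Sigma^\infty_+\) preserves colimits and takes products
to tensor products. The iterated bar construction \(B^jN\) is the
realization of a multisimplicial object whose terms are finite powers
of \(N\). Hence \(L\Sigma^\infty_+\) inverts \(B^jN\to B^jN'\) for all
\(j\). Finally,
\(N^\gp\simeq\colim_j\Sigma^{-j}\Sigma^\infty B^jN\).
\end{proof}

\subsection{Cycles on seminormal bases}

Keep the two cases of Section~\ref{sec:quotients}, and assume in case
\((0)\) that \(S\) is excellent and seminormal. Put \(\Lambda=\Z\) in
case \((0)\) and \(\Lambda=\Z[1/p]\) in case \((p)\). Let \(X\) be
affine and \'etale over \(\A^r_S\), and consider the presheaf of
commutative monoids
\[
 D(U)=\coprod_{n\geq0}\Hom_S(U,\Sym^n_SX).
\]
We recall two descriptions of \(D(U)\) for connected \(U\in\Sm_S\).
Both are additive and natural in \(U\), and both send a morphism
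\(U\to X\) to its graph.

In case \((0)\), the scheme \(U\) is seminormal \cite{GT}, and
\(D(U)\) is the monoid of effective finite correspondences from \(U\)
to \(X\). This is \cite[Theorem~10.17]{RyCyc}; no denominators occur
in characteristic zero. In case \((p)\), the same statement holds
after inverting \(p\) in both monoids \cite[Theorem~6.8]{SVSing}.

\begin{lemma}\label{lem:difference}
The resulting map \(D^\gp\otimes\Lambda\to\Z_\tr(X)\otimes\Lambda\) is
a local equivalence.
\end{lemma}

\begin{proof}
We must write a finite correspondence \(\alpha\) from a point \(T\) to
\(X\) as a difference of effective ones. The support of \(\alpha\) is
finite over \(T\), so on it each coordinate \(t_j\) of \(\A^r\)
satisfies a monic equation \(P_j(t_j)=0\) over \(\mathcal O(T)\).
These equations define a closed subscheme of \(X_T\) which is \'etale
over a finite flat \(T\)-scheme. Since \(T\) is henselian, this
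subscheme is the disjoint union of a finite flat \(T\)-scheme \(V\)
and a scheme with empty closed fibre. The support of \(\alpha\) lies
in \(V\), and its generic points are generic points of \(V\). Hence
\(\alpha+N[V]\) is effective for large \(N\).
\end{proof}

For a presheaf \(P\), put \(P^\natural=P\) in case \((0)\). In case
\((p)\), let \(P^\natural\) be the colimit of \(P\to P\to\cdots\) along
pullback by absolute Frobenius. In both cases
\(D^\natural=\coprod_nh_{\Sym^nX}\).

\begin{proposition}\label{prop:DT-local}
The map \(\Z_\et(X)^\natural\otimes\Lambda\to
\Z_\tr(X)^\natural\otimes\Lambda\) is a motivic equivalence.
\end{proposition}

\begin{proof}
Put \(E=\coprod_nh_{X^n}/_{\et}\Sigma_n\). This is a presheaf of
commutative monoids with a homomorphism to \(D^\natural\). Each
\((X^n)^\natural\) is a model. Proposition~\ref{prop:quotient} and
Lemma~\ref{lem:gp} therefore show that \(E^\gp\to(D^\natural)^\gp\) is
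a motivic equivalence.

At a point \(T\) we have
\(E(T)=\mathbb N[X(\widetilde T^\natural)]^\pi\), the free commutative
monoid on the \(\pi\)-orbits. By \eqref{eq:stalk}, the map
\(E^\gp\to\Z_\et(X)^\natural\) is a local equivalence. By
Lemma~\ref{lem:difference}, so is
\((D^\natural)^\gp\otimes\Lambda\to\Z_\tr(X)^\natural\otimes\Lambda\).

The two resulting maps \(E\to\Z_\tr(X)^\natural\otimes\Lambda\) agree.
Indeed, they agree in degree one, \(E\) is \'etale locally generated in
degree one, and the target is an \'etale sheaf.
\end{proof}

By Lemma~\ref{lem:forget}, both \(\Z_\et(X)\) and \(\Z_\tr(X)\) satisfy
Mayer--Vietoris in \(X\). Over an affine base, every object of
\(\Sm_S\) has a finite open cover whose members and intersections are
affine and \'etale over affine spaces. Motivic equivalences can also
be tested on an open cover of the base. Thus
Proposition~\ref{prop:DT-local} proves Theorem~\ref{thm:DT}(i) for
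seminormal \(S\).

\subsection{Removing the perfection}

\begin{proof}[Proof of Theorem~\ref{thm:DT}\textup{(ii)}]
By Proposition~\ref{prop:DT-local} and Mayer--Vietoris, it suffices to
show that \(P\to P^\natural\) becomes invertible in
\(\DA(\Fp,\Z[1/p])\) for every complex of presheaves \(P\).

Absolute Frobenius is an endomorphism of the identity functor of
\(\Sm_{\Fp}\). The induced endomorphism of \(P\) is therefore natural
and compatible with colimits. It is enough to see that it becomes
invertible for \(P=\Z[Y]\), where it is induced by the Frobenius of
\(Y\). By \cite[Theorem~2.1.1]{EK}, pullback along a universal
homeomorphism of \(\Fp\)-schemes is an equivalence on \(\SH[1/p]\).
Hence Frobenius acts invertibly on the cohomology of \(Y\) with
coefficients in any object of \(\SH(\Fp)[1/p]\). It therefore acts
invertibly on \(\Sigma^\infty_+Y[1/p]\).
\end{proof}

\section{Base change stability of \'etale chains}\label{sec:bc}

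Let \(i:Z\to S\) be a closed immersion with open complement
\(j:V\to S\). For \(X\in\Sm_S\), the gluing theorem
\cite[Section~3, Theorem~2.21]{MV} says that
\begin{equation}\label{eq:gluing}
 X\amalg_{X_V}V\longrightarrow i_*X_Z
\end{equation}
is a motivic equivalence of presheaves. We also use its standard
companions \cite[Section~3.2]{MV}, \cite[Section~4.5]{Ay}. The functor
\(i_*\) on complexes of Nisnevich sheaves preserves motivic
equivalences. On \(\DA^\eff\) we have \(i^*i_*\simeq\mathrm{id}\) and a
cofibre sequence \(j_\sharp j^*\to\mathrm{id}\to i_*i^*\).

If a complex \(P\) vanishes at every point \(T\) whose closed point
lies over \(Z\), then \(j_\sharp j^*P\to P\) is a local equivalence. In
particular \(i^*P=0\).

\subsection{Pullback of chains}

\begin{proposition}\label{prop:bc}
For \(f:S'\to S\) and \(X\in\Sm_S\), the map
\(f^*\Z_\et(X)\to\Z_\et(X_{S'})\) is an equivalence in
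\(\DA^\eff(S',\Z)\).
\end{proposition}

\begin{proof}
For smooth \(f\), pullback is restriction and there is nothing to
prove.

Let \(f=i\) be a closed immersion, and write \(A\to A'\) for
\eqref{eq:gluing}. If a point \(T\) lies over \(V\), then \(A(T)\) and
\(A'(T)\) are singletons. Otherwise \(A(T)=X(T)\) and
\(A'(T)=X(T_Z)\). In that case \(T_Z\) is henselian local, with strict
henselization \(\widetilde T_Z\) and Galois group \(\pi\). So \(A\) and
\(A'\) have Galois descent. By Lemma~\ref{lem:derived}, the map
\(\Z_\et(A)\to\Z_\et(A')\) is a motivic equivalence.

Divide both sides by \(\Z_\et(V)\). Formula \eqref{eq:stalk} identifies
the result, up to local equivalence, with
\[
 \Z_\et(X)/\Z_\et(X_V)\longrightarrow i_*\Z_\et(X_Z).
\]
Now apply \(i^*\). It kills \(\Z_\et(X_V)\), and
\(i^*i_*\simeq\mathrm{id}\). This proves the assertion for \(i\).

In general we may assume that \(S\) and \(S'\) are affine. Write \(S'\)
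as a cofiltered limit of affine \(S\)-schemes \(S_\alpha\) of finite
type, with projections \(f_\alpha\). Each \(S_\alpha\) is closed in an
affine space over \(S\), so the assertion holds for \(S_\alpha\to S\).
Smooth \(S'\)-schemes, their \'etale covers and their morphisms descend
to some \(S_\alpha\), uniquely after enlarging \(\alpha\). Hence
\(\Z_\et(X_{S'})=\colim_\alpha f_\alpha^*\Z_\et(X_{S_\alpha})\),
already as presheaves. The assertion for \(f\) follows.
\end{proof}

\begin{corollary}\label{cor:exchange}
For chains and any ring \(R\), the functors \(u^\eff\) and \(u\) commute
with all pullbacks. The spectra \(H^\ch R\) are stable under pullback,
and \(\DM^{\ch,\eff}(-,R)\) and \(\DM^\ch(-,R)\) have the localization
property.
\end{corollary}

\begin{proof}
The exchange map \(f^*u^\eff\to u^\eff f^*\) is invertible on the
generators \(M(X)\), by Proposition~\ref{prop:bc}, and hence on all
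objects. The stable statement follows from \eqref{eq:tower}. Evaluating
it on the unit gives the assertion about \(H^\ch R\).

The localization property says that \((i^*,j^*)\) is conservative and
that \(i^*i_*\to\mathrm{id}\) is invertible. The functors \(u^\eff\) and
\(u\) are conservative and commute with \(i^*\), \(j^*\) and \(i_*\).
Both conditions are therefore inherited from \(\DA^\eff\) and \(\DA\).
\end{proof}

\subsection{Descent along seminormalization}

\begin{lemma}\label{lem:sn}
Let \(f:S'\to S\) be finite and bijective, with trivial residue field
extensions. Then the direct image of presheaves along \(f\) preserves
motivic equivalences, and \(\mathrm{id}\to f_*f^*\) is an equivalence
on \(\DA^\eff(S,\Z)\).
\end{lemma}

\begin{proof}
If \(T\) is a point of \(\Sm_S\), then \(T_{S'}\) is a point of
\(\Sm_{S'}\). So \(f_*\) preserves local equivalences. It also
preserves colimits of presheaves and \(\A^1\)-homotopies, which gives
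the first assertion.

The functor \(f_*\) commutes with restriction to open subschemes. It
also commutes with pullback along a closed immersion \(i\). To see
this, let \(i'\) and \(j'\) be the base changes of \(i\) and \(j\), and
apply \(i^*f_*\) to \(j'_\sharp j'^*\to\mathrm{id}\to i'_*i'^*\). The
first term is killed, since \(f_*j'_\sharp\) vanishes at points over
\(Z\). The last term becomes \((f_Z)_*i'^*\).

Choose a finite stratification of \(S\) by reduced locally closed
subschemes, such that the reduced preimage of each stratum maps
isomorphically onto it. Pullbacks to the strata are jointly
conservative. We are thus reduced to the case where \(f\) has a section
\(s\) which is a surjective closed immersion. Then \(s^*\) is an
equivalence by localization, and hence so is \(f^*\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DT}\textup{(i)}]
Let \(f:S'\to S\) be the seminormalization of \(S_{\mathrm{red}}\).
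It is finite because \(S\) is excellent, so Lemma~\ref{lem:sn} applies.
Consider the square
\[
 \begin{array}{ccc}
 \Z_\et(X)&\longrightarrow&\Z_\tr(X)\\
 \downarrow&&\downarrow\\
 f_*\Z_\et(X_{S'})&\longrightarrow&f_*\Z_\tr(X_{S'}).
 \end{array}
\]
The left map is a motivic equivalence by Lemma~\ref{lem:sn} and
Proposition~\ref{prop:bc}. The bottom map is one by the seminormal
case. The right map is an isomorphism. Indeed, relative cycles form
cdh sheaves \cite[Theorem~4.2.9]{SVRel}, both \(f\) and its diagonal
are cdh covers, and finiteness of the support can be checked after the
base change \(f\). So the top map is a motivic equivalence.

The right adjoint of \(\gamma:\DM^{\ch,\eff}(S,R)\to\DM^\eff(S,R)\)
commutes with the two functors \(u^\eff\). It is therefore conservative
and preserves colimits. By Lemma~\ref{lem:forget} and what we just
proved, the unit of the adjunction is invertible on every \(M(X)\).
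Hence \(\gamma\) is an equivalence.
\end{proof}

\section{Proof of the comparison theorem}\label{sec:comparison}

\subsection{Reconstruction of the category of chain motives}

\begin{proof}[Proof of Theorem~\ref{thm:bc}]
By Corollary~\ref{cor:exchange}, \(\DM^\ch(-,R)\) is a compactly
generated premotivic category with the homotopy, stability and
localization properties. It therefore has the six operations, and
\(F\) commutes with \(q_*\) for proper \(q\)
\cite[Theorem~2.4.50 and Proposition~2.4.53]{CD}. It remains to
identify it with a module category. We follow
\cite[Proposition~11.4.7]{CD}.

Since \(u\) is conservative and preserves colimits, it suffices by
\cite[Proposition~5.29]{MNN} to show that
\[
 K\otimes u(N)\longrightarrow u(F(K)\otimes N)
\]
is invertible for all \(K\in\DA(S,R)\) and \(N\in\DM^\ch(S,R)\).
Suppose that \(K=q_*\one\) with \(q\) proper. The projection formulas
for \(q_*\) identify the map with the exchange map
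\(q_*q^*uN\to q_*uq^*N\), which is invertible by
Corollary~\ref{cor:exchange}.

The Tate twists of these objects generate \(\DA(S,R)\). Indeed,
\(\DA(S,R)\) is generated by twists of \(g_\sharp\one\), for smooth
\(g:X\to S\) with trivial tangent bundle. Such an object is a twist and
shift of \(g_!\one\). If \(\overline X\) is a compactification of
\(X\), then \(g_!\one\) is the fibre of the map between the direct
images of the units of \(\overline X\) and \(\overline X-X\).
\end{proof}

\subsection{The comparison of coefficient algebras}

We use the following result of Zhang \cite[Theorems~1.1 and~1.3]{Zh}.
Suppose that the positive residue characteristics of \(S\) are
invertible in \(R\). Then \(f^*HR_S\to HR_{S'}\) is an equivalence for
every \(f:S'\to S\), and there are natural equivalences
\begin{equation}\label{eq:zhang}
 s_0(\one_S)\otimes_\Z R\simeq HR_S,\qquad
 \Mod_{HR_S}(\SH(S))\simeq\DM(S,R).
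\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps \(c_S:H^\ch R_S\to HR_S\) are compatible with the exchange
maps for pullback. By \eqref{eq:tower}, \(c_S\) is a colimit of Tate
desuspensions of direct summands of the maps
\[
 \Z_\et(\mathbb G_m^n)\otimes R\longrightarrow
 \Z_\tr(\mathbb G_m^n)\otimes R .
\]
So Theorem~\ref{thm:DT} shows that \(c_{k_0}\) is an equivalence for
\(k_0=\Q\), and for \(k_0=\Fp\) when \(p\) is invertible in \(R\).

Let \(k\) be a residue field of \(S\), with prime field \(k_0\). Both
spectra commute with pullback along \(\Spec k\to S\) and
\(\Spec k\to\Spec k_0\), by Theorem~\ref{thm:bc} and Zhang's theorem.
Hence the pullback of \(c_S\) to \(k\) is a pullback of \(c_{k_0}\), and
it is an equivalence. Pullbacks to residue fields are jointly
conservative \cite[Proposition~B.3]{BHoy}, so \(c_S\) is an equivalence.

Under the equivalences of Theorem~\ref{thm:bc} and \eqref{eq:zhang},
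a module \(N\) over \(u(\one)\) corresponds to the motive
\(\one\otimes_{Fu(\one)}F(N)\). Since \(\gamma\) is symmetric monoidal,
preserves colimits and commutes with \(F\), it corresponds to extension
of scalars along \(c_S\). It is therefore an equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qcqs}]
Let \(B\) be the localization of \(\Spec\Z\) obtained by inverting the
primes that are not units in \(R\). Then \(S\) is a \(B\)-scheme, and
all positive residue characteristics of \(B\) are units in \(R\). Write
\(S\) as a cofiltered limit of \(B\)-schemes \(S_\alpha\) of finite type
with affine transition maps \cite[Appendix~C]{TT}.

The category \(\Cor^\ch_S\) is the colimit of the categories
\(\Cor^\ch_{S_\alpha}\), and every Nisnevich square comes from some
\(S_\alpha\). Hence \(\DM^\ch(S,R)\) is the colimit of the
\(\DM^\ch(S_\alpha,R)\) in presentable categories. The same holds for
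\(\SH\), and so for modules over an algebra pulled back from \(B\). The
zeroth slice of the sphere is such an algebra
\cite[Corollary~9.7]{BEM}. Now apply Theorem~\ref{thm:main} and
\eqref{eq:zhang} to the \(S_\alpha\).
\end{proof}

\section{\'Etale chains at the characteristic}\label{sec:at-p}

In this section presheaves are defined on \(\Sm_{\Fp}\), and no
perfection is taken. A map of presheaves of spaces is a
\emph{\(p\)-equivalence} if its suspension spectrum is invertible in
\(\SH(\Fp)_{(p)}\). For a finite group \(\Gamma\) and a presheaf of
\(\Gamma\)-sets \(A\), let \(A\hq\Gamma\) be the quotient \'etale stack,
and put \(B\Gamma=*\hq\Gamma\).

\subsection{Finite gerbes and quotient stacks}

\begin{lemma}\label{lem:gerbe}
Let \(N\to W\) be a surjection of finite groups. Every base change of
\(BN\to BW\) is a \(p\)-equivalence.
\end{lemma}

\begin{proof}
Colimits of presheaves are universal. By Zariski descent, it therefore
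suffices to treat \(\mathcal G=U\times_{BW}BN\to U\) for \(U\) smooth
and affine.

Suppose first that \(N\) is a \(p\)-group. By induction we may assume
that the kernel is central of order \(p\). Since
\(H^2_\et(U,\Z/p)=0\), we have \(\mathcal G\simeq U\times B(\Z/p)\). On
affine schemes, \(B(\Z/p)\) is the groupoid associated with the
Artin--Schreier complex \(\mathbb G_a\to\mathbb G_a\). It is thus the
realization of a simplicial scheme of affine spaces, and it is
motivically contractible.

For the general case we use transfers. Let \(q:V'\to V\) be a finite
\'etale map of smooth \(\Fp\)-schemes, of degree prime to \(p\). The
composite
\begin{equation}\label{eq:transfer}
 \one\longrightarrow q_*\one\simeq q_\sharp\one\longrightarrow\one
\end{equation}
commutes with base change. Over a residue field \(k\), it is the class
of the trace form in \(\mathrm{GW}(k)\) \cite{HoTrace}. Its rank is
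prime to \(p\), and the forms of rank zero are nilpotent because \(k\)
is not formally real. So \eqref{eq:transfer} is invertible in
\(\SH(V)_{(p)}\). In particular \(q^*\) is conservative on \(p\)-local
spectra.

Let \(P\subset N\) be a Sylow \(p\)-subgroup with image
\(\overline P\subset W\). We may test
\(\Sigma^\infty_+\mathcal G\to\one\) in \(\SH(U)_{(p)}\) after pullback
to \(U\times_{BW}B\overline P\). So we can assume that
\(W=\overline P\). Put \(\mathcal G'=U\times_{BW}BP\). The map
\(\mathcal G'\to\mathcal G\) is representable and finite \'etale of
degree prime to \(p\). Let \(E\) be a \(p\)-local motivic spectrum.
Taking the limit of \eqref{eq:transfer} over all smooth schemes mapping
to \(\mathcal G\) shows that \(E(\mathcal G)\to E(\mathcal G')\) has a
retraction. The composite \(E(U)\to E(\mathcal G)\to E(\mathcal G')\) is
an equivalence by the case of \(p\)-groups. Hence both maps are
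equivalences.
\end{proof}

\begin{proposition}\label{prop:stack}
For every presheaf of \(\Gamma\)-sets \(A\), the map
\(A\hq\Gamma\to A/_{\et}\Gamma\) is a \(p\)-equivalence.
\end{proposition}

\begin{proof}
List the conjugacy classes of subgroups \(H_1,\dots,H_k\) by decreasing
order. Let \(A_i\) be the union of the fixed presheaves of the
conjugates of \(H_1,\dots,H_i\), so that \(A_0=\varnothing\) and
\(A_k=A\). It suffices to compare the successive cofibres of the two
induced filtrations.

Fix \(i\), and put \(H=H_i\), \(N=N_\Gamma(H)\) and \(W=N/H\). Let
\(A^{>H}\) be the union of the \(A^K\) for \(K\supsetneq H\). At a point
\(T\), both quotients depend only on the \(\Gamma\times\pi\)-set
\(A(\widetilde T)\), and both preserve disjoint unions of such sets.
We have
\[
 A_i(\widetilde T)\smallsetminus A_{i-1}(\widetilde T)=
 \Gamma\times_N\bigl(A^H(\widetilde T)\smallsetminus
 A^{>H}(\widetilde T)\bigr),
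\]
and \(W\) acts freely on the set in parentheses. The map on the \(i\)th
cofibres is therefore locally equivalent to
\[
 (A^H\hq N)\big/(A^{>H}\hq N)\longrightarrow
 (A^H\hq W)\big/(A^{>H}\hq W).
\]
The maps on numerators and on denominators are base changes of
\(BN\to BW\), so Lemma~\ref{lem:gerbe} applies.
\end{proof}

\subsection{The comparison with the sphere}

Let \(\mathrm{Span}\) be the \((2,1)\)-category of smooth
\(\Fp\)-schemes whose morphisms are the spans
\(U\xleftarrow{q}U'\xrightarrow{g}X\) with \(q\) finite \'etale.
Bachmann's theorem \cite[Theorem~1.1]{BaMackey} says that the canonical
functor from \(\SH(\Fp)\) to the category of motivic spectra built from
\(\mathrm{Span}\) is an equivalence.

\begin{proof}[Proof of Theorem~\ref{thm:at-p}]
By Theorem~\ref{thm:bc}, it is enough to show that the unit
\(\one\to H^\ch\Z\) is a \(p\)-local equivalence over \(\Fp\).

Put \(\mathcal S(X)=\mathrm{Span}(-,X)^\gp\). The groupoid
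\(\mathrm{Span}(T,X)\) consists of the finite \(\pi\)-sets over
\(X(\widetilde T)\). A partition of the \(\pi\)-set \(X(\widetilde T)\)
into two parts therefore splits \(\mathcal S(X)(T)\) as a direct sum.
With this in place of \eqref{eq:stalk}, the proof of
Lemma~\ref{lem:forget} applies to presheaves of spectra on
\(\mathrm{Span}\). Bachmann's theorem and \eqref{eq:tower} then give
\[
 \one\simeq\colim_n\ \G^{-n}\otimes
 \Sigma^\infty\mathcal S(\mathbb G_m^{\wedge n}),
\]
where \(\mathcal S(\mathbb G_m^{\wedge n})\) is the reduced summand of
\(\mathcal S(\mathbb G_m^n)\).

Sending a span to \(g\circ q^t\) defines a symmetric monoidal functor
\(\mathrm{Span}\to\Cor^\ch_{\Fp}\). It maps this presentation to the
presentation \eqref{eq:tower} of \(H^\ch\Z\), and the induced map on
colimits is the unit. It thus suffices to show that
\(\mathcal S(X)\to\Z_\et(X)\) becomes invertible in
\(\SH(\Fp)_{(p)}\). Up to local equivalence, this map is the group
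completion of
\[
 \coprod_{n\geq0}X^n\hq\Sigma_n\longrightarrow
 \coprod_{n\geq0}X^n/_{\et}\Sigma_n .
\]
Proposition~\ref{prop:stack} and Lemma~\ref{lem:gp} finish the proof.
\end{proof}

\end{document}
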